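\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\reals}{{\bf R}}
\newcommand{\circl}{{\bf T}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\newcommand{\en}{{\cal E}}
\providecommand{\qed}{\vrule height 6pt depth 0pt width 3pt}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep{\it #1. }]}{\hfill\qed\goodbreak\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}\item[\hskip\labelsep{\it #1. }]}{\goodbreak\end{trivlist}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\title{The $L^p$-mixed problem for the linear Stokes system in domains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a planar $C^1$ domain, polygon or convex domain, the $L^p$-mixed problem for the Stokes system is solvable for some $p>1$ if and only if the Dirichlet set is Ahlfors-David regular. In a Lipschitz domain this condition is necessary, and it is sufficient when the interface has dimension zero. For Cantor-type interfaces of any positive dimension, $L^p$ solvability and the maximum principle can both fail.
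\end{abstract}

\section{Introduction}

Let $\Omega\subset\reals^2$ be a bounded Lipschitz domain with connected boundary, and split $\partial\Omega$ into disjoint measurable sets $D$ and $N$, each of positive length. The {\em $L^p$-mixed problem} for the Stokes system asks for a velocity $u$ and a pressure $P$ with
\begin{equation}\label{MP}
\left\{\begin{aligned}
&-\Delta u+\nabla P=0,\quad \div u=0, &&\mbox{in }\Omega\\
&u=f_D, &&\mbox{on }D\\
&2\epsilon(u)\nu-P\nu=f_N, &&\mbox{on }N\\
&(\nabla u)^*+P^*\in L^p(\partial\Omega).
\end{aligned}\right.
\end{equation}
Here $\epsilon(u)$ is the symmetric gradient, $\nu$ is the outer normal and $F^*$ is the non-tangential maximal function of $F$. We require $u$, $\nabla u$ and $P$ to have non-tangential limits almost everywhere, and the boundary conditions refer to these limits. The problem is {\em solvable} if it has a solution for all $f_D\in W^{1,p}(\partial\Omega)$ and $f_N\in L^p(N)$. Uniqueness and continuous dependence on the data then follow (Proposition \ref{Unique}).

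Our aim is to find the decompositions for which (\ref{MP}) is solvable for some $p>1$. As a step towards this problem, Ott, Kim and Brown \cite{OKB} constructed the Green function and showed that it has the expected logarithmic bound and H\"older continuity. Their main assumption is that $D$ is Ahlfors-David regular. We show that solvability forces this assumption, and that it is exactly the right one in $C^1$ domains, polygons and convex domains. In a general Lipschitz domain it is not enough, so the Green function estimates alone cannot give (\ref{MP}).

The $L^2$ theory of the pure Dirichlet and traction problems in Lipschitz domains is due to Fabes, Kenig and Verchota \cite{FKV} and Dahlberg, Kenig and Verchota \cite{DKV}. Mitrea and Wright \cite{MW} give the $L^p$ theory that we use. The mixed problem for the Laplacian was posed by Kenig \cite[Problem 3.2.15]{K}. Brown \cite{B} solved it when $D$ and $N$ meet at an angle less than $\pi$, and Brown, I.~Mitrea, M.~Mitrea and Wright \cite{BMMW} treated the Stokes system in such domains in dimension three and higher.

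The closest results without an angle condition are those of Taylor, Ott and Brown \cite{TOB} for the Laplacian and of Ott and Brown \cite{OB} for the Lam\'e system in the plane. They assume that $D$ satisfies a corkscrew condition and that the dimension of the interface between $D$ and $N$ is close to the least possible. Dong and Ulmer \cite{DU} treat scalar equations with variable coefficients under the same geometric assumptions. Choi and Yang \cite{CY} have extended the Green function estimates of \cite{OKB} to variable coefficients.

We now state our results. The geometric terms, and the constant $M$ which controls them, are defined in section \ref{Defs}.

\begin{theorem}\label{Main}
a) If the $L^p$-mixed problem is solvable for some $p>1$, then $D$ differs from an Ahlfors-David regular set by a null set.

Conversely, let $D$ be Ahlfors-David regular. There is $p_0>1$ such that the $L^p$-mixed problem is solvable for $1<p<p_0$ in each of the following cases.

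b) The normal to $\partial\Omega$ has one-sided limits at every point. This includes $C^1$ domains, curvilinear polygons and convex domains.

c) The interface has Assouad dimension less than $\alpha$, where $\alpha>0$ depends only on $M$.
\end{theorem}

In part b) nothing is assumed about the interface, and $D$ may be a Cantor set of positive length. The next theorem shows that some restriction such as b) or c) is needed.

\begin{theorem}\label{Fail}
Let $\Omega_0$ be a Lipschitz domain with $\partial\Omega_0=D_0\cup N_0$. Suppose that $D_0$ is Ahlfors-David regular, that $N_0$ satisfies the corkscrew condition, and that the interface contains a uniformly perfect set. Then there are a Lipschitz domain $\Omega$, with Lipschitz constant as small as we please, and a bi-Lipschitz map $\Phi$ of $\partial\Omega_0$ onto $\partial\Omega$, such that the following hold for $D=\Phi(D_0)$.

a) For $f_N=0$ and a certain smooth $f_D$, the traction of the weak solution is not a finite measure. For these data (\ref{MP}) has no solution for any $p\geq1$.

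b) There are weak solutions $v_k$ with zero traction on $N$, $|v_k|\leq1$ on $D$, and $\|v_k\|_{L^\infty(\Omega)}\to\infty$.
\end{theorem}

For an example, take a self-similar Cantor set of any dimension in $(0,1)$ on an arc, and let $D_0$ consist of this set and its gaps of odd generation. The resulting pair $(\Omega,D)$ satisfies every hypothesis of \cite{OKB}. The proof also applies to the Lam\'e system, so the restriction on the interface in \cite{OB} cannot be dropped.

An Ahlfors regular set of dimension $d$ is finite if $d=0$ and uniformly perfect if $d>0$. The two theorems therefore give a dichotomy for such interfaces.

\begin{corollary}
Let $D_0$ be Ahlfors-David regular, let $N_0$ satisfy the corkscrew condition, and let the interface be Ahlfors regular of dimension $d$. The mixed problem is solvable for some $p>1$ on every bi-Lipschitz copy of this decomposition in the boundary of a Lipschitz domain if and only if $d=0$.
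\end{corollary}

Both theorems come from the way a boundary transmits force. On a flat boundary the planar Stokes system reduces to two copies of a scalar problem with a maximum principle. This gives Theorem \ref{Main} b), after a summation over Whitney arcs in the manner of \cite{TOB,OB}. Part c) is the Stokes analogue of the result of \cite{OB} and follows the same strategy. A corner, on the other hand, acts as an anisotropic spring. If several such springs share a load, the forces they carry are not parallel, and so their magnitudes add up to more than the load. We repeat this gain along a Cantor set. Iterating a fixed gain through the scales is a familiar source of singular examples; see \cite{CFK}.

Section \ref{Defs} fixes notation and section \ref{Weak} discusses weak solutions. The local estimates are in section \ref{Local}. The two theorems are proved in sections \ref{ProofMain} and \ref{ProofFail}, and the appendix treats the scalar problem.

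\section{Notations and definitions}\label{Defs}

\subsection{Domains}

We write $B_r(x)$ for a disk, $B_r=B_r(0)$, and $\sigma$ for arc length. As in \cite{OKB}, there are $M$ and $R_0$ such that for $x\in\partial\Omega$ and $r\leq200R_0$, after a rotation, $\Omega$ is the region above a graph with Lipschitz constant at most $M$ inside the rectangle
\[
Z_r(x)=\{y:|y_1-x_1|<r,\ |y_2-x_2|<(4M+2)r\}.
\]
We set $\Omega_r(x)=\Omega\cap Z_r(x)$ and $\Delta_r(x)=\partial\Omega\cap Z_r(x)$. After dilation, the Lipschitz character of $\Omega_r(x)$ depends only on $M$. We fix $K=K(M)\geq4$ with $Z_{4r}(x)\subset B_{Kr}(x)$.

The set $D$ is {\em Ahlfors-David regular}, or simply {\em regular}, if it is closed and
\begin{equation}\label{ADR}
\sigma(D\cap B_r(x))\geq r/M,\qquad x\in D,\ 0<r<R_0 .
\end{equation}
The {\em interface} $\Lambda$ is the boundary of $D$ relative to $\partial\Omega$. The set $N$ satisfies the {\em corkscrew condition} if $B_r(x)$ contains an arc of $N$ of length $r/M$ whenever $x\in\Lambda$ and $r<R_0$. A nonempty compact set is {\em uniformly perfect} if, for each of its points $x$ and each $r<R_0$, it meets $B_r(x)\setminus B_{r/M}(x)$. The {\em Assouad dimension} of a set $\Sigma$ is the infimum of the $d$ for which there is a $C$ such that each $\Sigma\cap B_R(x)$ is covered by $C(R/r)^d$ disks of radius $r$, for all $r<R$. Up to the values of the constants, all of these notions are invariant under bi-Lipschitz maps of the boundary.

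\subsection{Function spaces and potentials}

For $S\subset\partial\Omega$, let $V_S$ be the space of functions in $H^1(\Omega)$ whose trace vanishes almost everywhere on $S$. In the plane, traces of $H^1$ functions lie in every $L^q$ with $q<\infty$, and $W^{1,p}(\partial\Omega)\subset H^{1/2}(\partial\Omega)$ for $p>1$.

We use two results from \cite[Chapter 9]{MW}, valid for $1<p\leq2$ in bounded planar Lipschitz domains with connected boundary. The {\em regularity problem}, $u=f$ on $\partial\Omega$, has a solution when $f\in W^{1,p}$ and $\int f\cdot\nu\,d\sigma=0$. The {\em traction problem} has a solution when the data lie in $L^p$ and are orthogonal to the rigid motions. In both cases $\|(\nabla u)^*\|_p+\|P^*\|_p$ is bounded by a multiple of the norm of the data. In the $L^2$ regularity problem the constant depends only on the Lipschitz character.

The stress of $(u,P)$ is $T=T(u,P)=2\epsilon(u)-PI$. With $\omega=x/|x|$, the fundamental solution is
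\begin{equation}\label{Stokeslet}
\Gamma(x)a=\frac1{4\pi}\big(-a\log|x|+(a\cdot\omega)\omega\big),
\quad\mbox{with stress}\quad -\frac{a\cdot\omega}{\pi|x|}\,\omega\otimes\omega .
\end{equation}
This stress exerts no traction on any ray from the origin. The single layer potential of an $L^p$ density satisfies $(\nabla u)^*+P^*\in L^p$ and the usual jump relations \cite{CMM,FKV}.

\subsection{Inequalities}

For a pair $(u,P)$ and a set $S\subset\reals^2$ we write
\[
\en(S)=\int_{S\cap\Omega}|\nabla u|^2+P^2\,dy .
\]
Korn's inequality gives
\begin{equation}\label{Korn}
\|u\|_{H^1(\Omega)}\leq C\|\epsilon(u)\|_{L^2(\Omega)},\qquad u\in V_S,
\end{equation}
where $C$ depends only on the Lipschitz character and a lower bound for $\sigma(S)$. Indeed, $u$ is within $C\|\epsilon(u)\|_2$ of a rigid motion, and a rigid motion of norm one is smaller than $s$ only on a part of the boundary of length $O(s)$.

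Let $(u,P)\in H^1\times L^2$ solve the Stokes system in a Lipschitz domain $O$. By the inequalities of Korn and Ne\v cas there are a constant skew matrix $W$ and a constant $c$ with $\|\nabla u-W\|_2+\|P-c\|_2\leq C\|\epsilon(u)\|_2$. If $O'\subset O$ and $O\setminus O'$ fills a fixed fraction of $O$, we may estimate $W$ and $c$ on $O\setminus O'$. This gives
\begin{equation}\label{Ring}
\en(O)\leq C\int_{O'}|\epsilon(u)|^2\,dy+C\en(O\setminus O').
\end{equation}
The constant does not change under dilation.

\section{Weak solutions}\label{Weak}

If $(u,P)\in H^1(\Omega)\times L^2(\Omega)$ solves the Stokes system, its {\em traction} is the functional
\[
\langle t,\phi\rangle=\int_\Omega T:\nabla\phi\,dy,\qquad\phi\in H^1(\Omega),
\]
which depends only on the trace of $\phi$. We call $(u,P)$ a {\em weak solution} of the mixed problem if $u=f_D$ almost everywhere on $D$ and $\langle t,\phi\rangle=\int_Nf_N\cdot\phi\,d\sigma$ for all $\phi\in V_D$.

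When $N$ contains an arc, $\div:V_D\to L^2(\Omega)$ has a bounded right inverse. Together with (\ref{Korn}) and the Lax-Milgram theorem, this gives a unique weak solution, as in \cite[sections 2 and 3]{OKB}. For every $q>1$ it satisfies
\begin{equation}\label{Energy}
\|u\|_{H^1}+\|P\|_{L^2}\leq C(\|f_D\|_{W^{1,q}}+\|f_N\|_{L^q}).
\end{equation}
If $f_N=0$ we also have $\|P\|_2\leq C\|\epsilon(u)\|_2$. These constants depend on $q$, the Lipschitz character, and lower bounds for $\sigma(D)$ and the length of the arc.

\begin{proposition}\label{Unique}
Let $p\geq1$ and let $(u,P)$ solve (\ref{MP}). Then $(u,P)\in H^1\times L^2$, $u$ is continuous on $\bar\Omega$, and
\begin{equation}\label{Green}
\langle t,\phi\rangle=\int_{\partial\Omega}T\nu\cdot\phi\,d\sigma,\qquad\phi\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}
The solution is unique, and it is a weak solution if $f_N\in L^q(N)$ for some $q>1$. If $p>1$ and the problem is solvable, then
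\begin{equation}\label{Est}
\|(\nabla u)^*\|_p+\|P^*\|_p\leq C(\|f_D\|_{W^{1,p}(\partial\Omega)}+\|f_N\|_{L^p(N)}).
\end{equation}
\end{proposition}

\begin{proof}
For continuous $F$, the set $\{|F|>s\}$ has area at most $C\sigma(\{F^*>s\})^2$. Hence $\nabla u$ and $P$ lie in the Lorentz space $L^{2,1}(\Omega)$, and $u$ is continuous on $\bar\Omega$. For Lipschitz $\phi$ we obtain (\ref{Green}) from the divergence theorem in approximating domains and dominated convergence. Bounded approximation extends it to $H^1\cap L^\infty$, and truncation then shows that $(u,P)$ is a weak solution.

If the data vanish, the choice $\phi=u$ gives $\epsilon(u)=0$, so $u=0$ by (\ref{Korn}). Then $P$ is a constant, which is zero since $\sigma(N)>0$. The estimate (\ref{Est}) follows from the closed graph theorem.
\end{proof}

\section{Local regularity}\label{Local}

We begin with decay of the energy. This is a form of the H\"older estimate of \cite{OKB}, and we prove it by Widman's hole-filling argument.

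\begin{proposition}\label{Decay}
Let $D$ be regular and let $(u,P)$ be the weak solution with $f_D=0$ and $f_N=g\in L^q$, where $q>1$ and $g=0$ on $D$. There is $\alpha\in(0,1)$, depending only on $M$, such that for $x\in\partial\Omega$ and $r<R_0$,
\[
\en(\Omega_r(x))^{1/2}\leq4^{-\alpha}\en(\Omega_{4r}(x))^{1/2}+C_qr^{1/q'}\|g\|_{L^q(\Delta_{2r}(x))} .
\]
\end{proposition}

\begin{proof}
Write $e(r)=\en(\Omega_r(x))$ and $G=r^{1/q'}\|g\|_{L^q(\Delta_{2r}(x))}$. Let $\chi$ be a cutoff function equal to one on $Z_r(x)$ and supported in $Z_{2r}(x)$. Put $c=0$ if $D$ meets $Z_{2r}(x)$, and otherwise let $c$ be the mean of $u$ on $\Omega_{2r}(x)$. Then $\chi(u-c)\in V_D$. By (\ref{ADR}) and the Poincar\'e and trace inequalities,
\[
\|u-c\|_{L^2(\Omega_{2r})}\leq Cr\,e(4r)^{1/2},\qquad\|u-c\|_{L^{q'}(\Delta_{2r})}\leq C_qr^{1/q'}e(4r)^{1/2}.
\]
We test with $\chi(u-c)$ and apply (\ref{Ring}) with $O=\Omega_{2r}$ and $O'=\Omega_r$. The result is
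\[
e(r)\leq C_1(e(4r)-e(r))^{1/2}e(4r)^{1/2}+C_qG\,e(4r)^{1/2},
\]
where $C_1\geq1$ depends only on $M$. Define $\alpha$ by $16^{-\alpha}=1-(4C_1)^{-2}$. If $e(r)>16^{-\alpha}e(4r)$, the first term on the right is at most $e(4r)/4\leq e(r)/2$, and hence $e(r)^{1/2}\leq C_qG$.
\end{proof}

Next we solve the mixed problem in domains that are close to a disk. We identify $\reals^2$ with ${\bf C}$, write $\circl$ for the unit circle, and let ${\cal N}$ be the operator on $\circl$ with ${\cal N}z^k=|k|z^k$.

\begin{proposition}\label{Disk}
Given $M$, there is $p_1>1$ such that for $1<p<p_1$ we can find $\delta>0$ and $C$ with the following property. Let $\Omega'$ be bounded by the curve $\gamma(z)=(1+\psi(z))z$, $z\in\circl$, where $\psi$ is real and $\|\psi\|_{W^{1,\infty}}\leq\delta$. Let $E\subset\circl$ be nonempty and regular with constants $M$ and $R_0=2$, and suppose that $\circl\setminus E$ contains an arc of length one. Then the $L^p$-mixed problem in $\Omega'$ with Dirichlet set $\gamma(E)$ is solvable, and (\ref{Est}) holds with the constant $C$.
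\end{proposition}

\begin{proof}
For $\varphi\in L^p(\circl)$, let $u(x)=\int_\circl\Gamma(x-\gamma(\zeta))\varphi(\zeta)\,d\sigma(\zeta)$, with its associated pressure. Define $X_\psi:L^p\to W^{1,p}\times L^p$ by
\[
X_\psi\varphi=(u\circ\gamma,\ |\gamma'|\,(T\nu)\circ\gamma).
\]

First let $\psi=0$ and write $X_0\varphi=(f,t)$. For $z,\zeta\in\circl$ and $\omega=(z-\zeta)/|z-\zeta|$ we have $(\varphi\cdot\omega)\omega=\frac12(\varphi-z\zeta\bar\varphi)$ and $z\cdot(z-\zeta)=\frac12|z-\zeta|^2$. Let $\varphi_k$ be the Fourier coefficients of $\varphi$. From (\ref{Stokeslet}) and the jump relation,
\begin{equation}\label{Fourier}
f=\frac14\Big(\varphi_0+\sum_{k\neq0}\frac{\varphi_k}{|k|}z^k-\overline{\varphi_1}\,z\Big),\qquad
t=\frac12(\varphi-\varphi_0+\overline{\varphi_1}\,z)=2{\cal N}f+\overline{\varphi_1}\,z .
\end{equation}
Every $f\in H^{1/2}$ with zero flux arises in this way, and the real part of $\varphi_1$ may be used to adjust the constant in the pressure. Thus the weak solution with data $(f_D,f_N)$ is the potential of some $\varphi\in H^{-1/2}$, and (\ref{Energy}) bounds $|\varphi_0|+|\varphi_1|$ by the data, uniformly in $E$.

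We apply Proposition \ref{Scalar} of the appendix to the components of $f-f_D$. Since ${\cal N}f_D\in L^p$, this gives ${\cal N}f\in L^p$ for $1<p<p_1$, and hence $\varphi\in L^p$ by (\ref{Fourier}). We have found a linear map $R:W^{1,p}\times L^p\to L^p$, whose norm is bounded in terms of $M$ and $p$, such that $X_0Ry$ agrees with $y$ on $E$ in the first component and off $E$ in the second.

For general $\psi$, the kernels that give the tangential derivative and the traction are combinations of $1/w$, $\bar w/w^2$ and their conjugates, where $w=\gamma(z)-\gamma(\zeta)$, with coefficients linear in $\gamma'(z)$. Now
\[
w=(z-\zeta)\Big(1+\frac{z\psi(z)-\zeta\psi(\zeta)}{z-\zeta}\Big).
\]
Expanding in powers of the difference quotient and its conjugate produces Calder\'on commutators, and those of order $n$ have norm at most $(C\delta)^n$ on $L^p$ \cite{CMM}. Hence $\|X_\psi-X_0\|\leq C\delta$. For small $\delta$, the density $\varphi=R(I+(X_\psi-X_0)R)^{-1}y$ solves the mixed problem in $\Omega'$ with data $y$.
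\end{proof}

We can now estimate the traction wherever the boundary is nearly flat or carries only one boundary condition.

\begin{proposition}\label{LocalLp}
Let $D$ be regular, $1<p\leq2$, and let $(u,P)$ be the weak solution with $f_D=0$ and $f_N=g\in L^p$. Let $x\in\partial\Omega$ and $4r<R_0$, and suppose that one of the following holds.

i) The set $\partial\Omega\cap B_{Kr}(x)$ lies in $D$ or in $N$.

ii) We have $p<p_2$, and in $B_{4r}(x)$ the domain is, after a rotation, the region above a graph with Lipschitz constant at most $\delta_1$.

Here $p_2>1$ depends only on $M$, and $\delta_1>0$ only on $M$ and $p$. Then $t$ is given in $B_r(x)$ by an $L^p$ function, and
\[
\int_{\partial\Omega\cap B_r(x)}|t|^p\,d\sigma\leq C\int_{N\cap B_{2r}(x)}|g|^p\,d\sigma+Cr^{1-p}\en(B_{Kr}(x))^{p/2}.
\]
\end{proposition}

\begin{proof}
If $D$ does not meet $B_{2r}(x)$, then $t=g$ there, so we assume that it does. The estimate is invariant under dilation. We take $r=1$ in case i) and $r=\delta_1$ in case ii), and allow constants to depend on $\delta_1$. With $e=\en(B_{Kr}(x))^{1/2}$, condition (\ref{ADR}) gives $\|u\|_{H^1(\Omega_{4r}(x))}\leq Ce$.

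We choose an auxiliary domain $\Omega'$ that agrees with $\Omega$ in $B_{4r}(x)$. In case i) we take $\Omega'=\Omega_{4r}(x)$. In case ii) we move $x$ to the point $1\in\circl$, with the base line of the graph tangent to $\circl$ and the domain on the side of the origin. In polar coordinates the graph is then given by a function $\psi$ with $\|\psi\|_{W^{1,\infty}}\leq C\delta_1$, and we extend $\psi$ to $\circl$ to obtain $\Omega'$. As Dirichlet set $D'$ we take $D\cap B_{2r}(x)$ together with all of $\partial\Omega'\setminus B_{2r}(x)$, except for an open arc of angle one opposite to $x$. This set is regular with a constant $CM$ that does not depend on $\delta_1$. We choose $p_2$ and $\delta_1$ so that Proposition \ref{Disk} applies with this constant.

Let $\eta\in C_c^\infty(B_{2r}(x))$ equal one on $B_r(x)$. Then
\[
T(\eta u,\eta P)=\eta T+S,\qquad S=u\otimes\nabla\eta+\nabla\eta\otimes u .
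\]
The function $F=\div T(\eta u,\eta P)$ lies in $L^2$ and $h=\div(\eta u)=u\cdot\nabla\eta$ lies in $H^1$, with norms at most $Ce$. Extend both to the plane with compact support. Using volume potentials we find $(w,P_w)\in H^2_{loc}\times H^1_{loc}$ with $\div T(w,P_w)=F$ and $\div w=h$, and with norms at most $Ce$ on a disk containing $\Omega'$. The pair $(v,P_v)=(\eta u-w,\eta P-P_w)$ solves the Stokes system in $\Omega'$, and its traction is
\begin{equation}\label{Cut}
\eta t+S\nu-T(w,P_w)\nu .
\end{equation}
The last two terms have norm at most $Ce$ in $L^2(\partial\Omega')$, as does $w$ in $W^{1,2}(\partial\Omega')$.

In case i), $v=-w$ on all of $\partial\Omega'$. So $(v,P_v)$ is the solution of the $L^2$ regularity problem, up to a constant in the pressure which is at most $Ce$. In case ii), $(v,P_v)$ is the weak solution of the mixed problem in $\Omega'$ with Dirichlet data $-w$, and with traction data given by (\ref{Cut}) with $g$ in place of $t$. By Proposition \ref{Unique} it is the solution provided by Proposition \ref{Disk}. In either case (\ref{Cut}) lies in $L^p(\partial\Omega')$, with norm at most $C\|\eta g\|_p+Ce$.
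\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofMain}

\begin{proof}[Proof of part a)]
Let $D^*$ be the support of $\sigma|_D$ and put $m(x,r)=\sigma(D\cap B_r(x))$. Fix $r_1<R_0$ so small that $m(x,r_1)\leq\sigma(D)/2$ for all $x$. By compactness, $m(x,r_1)\geq c>0$ on $D^*$.

Let $x\in D^*$ and $r<r_1$, and set $R=\dist(x,D^*\setminus B_r(x))$. Then $R\geq r$ and $m(x,R)=m(x,r)$. If $R\geq r_1$, we have $m(x,r)\geq c$. Otherwise choose $y\in D^*$ with $|x-y|=R$, and solve (\ref{MP}) with
\[
f_D=(1-|\cdot-x|/R)^+e_1,\qquad f_N=0.
\]
By (\ref{Est}), $\|(\nabla u)^*\|_p+\|P^*\|_p\leq CR^{-1/p'}$. Hence $|\nabla u|\leq CR^{-1/p'}\dist(\cdot,\partial\Omega)^{-1/p}$, and so
\[
|u(a)-u(b)|\leq C(|a-b|/R)^{1/p'},\qquad a,b\in\bar\Omega.
\]
By continuity, $u(x)=e_1$ and $u(y)=0$. For a small fixed $c$, the means of $u$ over $\Omega\cap B_{cR}(x)$ and $\Omega\cap B_{cR}(y)$ therefore differ by at least $1/2$. The Poincar\'e inequality gives $\int_\Omega|\nabla u|^2\,dy\geq c$.

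Since $u$ vanishes on $D\setminus B_{r_1}(x)$, we may use (\ref{Korn}) and (\ref{Green}) to obtain
\[
c\leq2\int_\Omega|\epsilon(u)|^2\,dy=\int_DT\nu\cdot f_D\,d\sigma\leq CR^{-1/p'}m(x,R)^{1/p'} .
\]
Thus $m(x,r)\geq cr$ in all cases, and $D^*$ is regular. Moreover, $D$ has positive lower density at every point of $D^*$, so $\sigma(D^*\setminus D)=0$ by the Lebesgue density theorem.
\end{proof}

\begin{proof}[Proof of parts b) and c)]
Let $\alpha$ be as in Proposition \ref{Decay}. We first choose $p$, a nonempty closed set $\Sigma\subset\partial\Omega$, and a number $d$ greater than the Assouad dimension of $\Sigma$, so that
\begin{equation}\label{Range}
1<p\leq2,\qquad p(1-\alpha)<1-d .
\end{equation}
In case c) we take $\Sigma=\Lambda$ and $d<\alpha$, and then (\ref{Range}) holds for all $p$ near 1. In case b) we take any $p$ with $1<p<\min(2,p_2,1/(1-\alpha))$. Since $\nu$ has one-sided limits, there is a finite set $\Sigma$ such that $\nu$ oscillates by less than $\delta_1/2$ on each complementary arc, and $d$ may be as small as we like. In both cases Proposition \ref{LocalLp} applies whenever $r$ is less than a small multiple of $\min(R_0,\dist(x,\Sigma))$.

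The set $N$ is open, so we may change $f_D$ on $N$ to make its flux zero. After subtracting a solution of the regularity problem, we may assume that $f_D=0$. Let $(u,P)$ be the weak solution with $f_N=g\in L^p(N)$, and put $g=0$ on $D$. We will show that its traction $t$ lies in $L^p(\partial\Omega)$.

Divide $\partial\Omega$ into dyadic arcs $Q$, with length $\ell(Q)$ and midpoint $x_Q$, and set $\en_Q=\en(B_{K\ell(Q)}(x_Q))$. Fix a large constant $K_1$, and let ${\cal Q}$ be the family of dyadic arcs with $\dist(Q,\Sigma)\leq K_1\ell(Q)$. The ancestors of an arc in ${\cal Q}$ also belong to ${\cal Q}$. By the choice of $d$,
\begin{equation}\label{Count}
\#\{Q\in{\cal Q}:Q\subset R,\ \ell(Q)=2^{-k}\ell(R)\}\leq C2^{kd}
\end{equation}
for every dyadic arc $R$. Since $d<1$, it follows that ${\cal Q}$ satisfies the Carleson packing condition. We claim that
\begin{equation}\label{Sum}
\sum_{Q\in{\cal Q}}\ell(Q)^{1-p}\en_Q^{p/2}\leq C\|g\|_p^p .
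\end{equation}

To see this, fix $q\in(1,p)$ and let $m(R)=\inf_R({\cal M}|g|^q)^{1/q}$, where ${\cal M}$ is the Hardy-Littlewood maximal operator. We iterate Proposition \ref{Decay} and use (\ref{Energy}) at the largest scale. With $Q^{(k)}$ denoting the $k$th ancestor of $Q$, we find
\[
\ell(Q)^{-1}\en_Q^{1/2}\leq C\sum_{k\geq0}2^{k(1-\alpha)}m(Q^{(k)}),
\]
where the sum stops when $Q^{(k)}=\partial\Omega$. By (\ref{Count}), Carleson's embedding lemma and the maximal theorem,
\[
\sum_{Q\in{\cal Q}}\ell(Q)m(Q^{(k)})^p\leq C2^{-k(1-d)}\sum_{R\in{\cal Q}}\ell(R)m(R)^p\leq C2^{-k(1-d)}\|g\|_p^p .
\]
Minkowski's inequality and (\ref{Range}) now give (\ref{Sum}).

The maximal dyadic arcs $I$ that do not belong to ${\cal Q}$ cover $\partial\Omega\setminus\Sigma$, and their parents belong to ${\cal Q}$. If $K_1$ is large, the disks $B_{2\ell(I)}(x_I)$ have bounded overlap and Proposition \ref{LocalLp} applies with $x=x_I$ and $r=\ell(I)$. Summing over $I$ and using (\ref{Sum}), we see that off $\Sigma$ the traction is given by a function $t_0$ with $\|t_0\|_p\leq C\|g\|_p$.

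It remains to show that $\Sigma$ carries no part of $t$. Let $\zeta_k$ equal one within distance $2^{-k}$ of $\Sigma$, vanish at distance greater than $2^{1-k}$, and satisfy $0\leq\zeta_k\leq1$ and $|\nabla\zeta_k|\leq2^k$. For Lipschitz $\phi$,
\[
|\langle t,\zeta_k\phi\rangle|\leq C\sum\en_Q^{1/2}\leq C\Big(\sum\ell(Q)^{1-p}\en_Q^{p/2}\Big)^{1/p}\Big(\sum\ell(Q)\Big)^{1/p'},
\]
where the sums run over one generation of ${\cal Q}$ with $\ell(Q)\approx2^{-k}$. The right side tends to zero by (\ref{Count}) and (\ref{Sum}). Hence $t=t_0\in L^p(\partial\Omega)$, and $t_0=g$ on $N$.

Since $t_0$ is a traction, it is orthogonal to the rigid motions, and we may solve the $L^p$ traction problem with these data. By the proof of Proposition \ref{Unique}, the solution lies in $H^1\times L^2$ and has the same traction as $(u,P)$. The two therefore differ by a rigid motion, and $(u,P)$ solves (\ref{MP}).
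\end{proof}

\section{Proof of Theorem \ref{Fail}}\label{ProofFail}

\subsection{The domain}

Fix $\tau\in(0,1/10)$ and consider the three profiles
\[
\psi_0(s)=0,\qquad\psi_1(s)=\tau|s|,\qquad\psi_2(s)=\tau\max(s,0).
\]
Let $W_i=\{x_2>\psi_i(x_1)\}$ be the corresponding wedges, and define the positive definite matrices
\[
A_i=\int_{W_i\cap\circl}\omega\otimes\omega\,d\sigma(\omega).
\]
We have $A_0=\frac\pi2I$. For $i=1,2$ the wedge has opening less than $\pi$, so $A_i$ has distinct eigenvalues, and its eigenvectors are parallel and perpendicular to the bisector. The two bisectors meet at the angle $\frac12\arctan\tau$. Thus $A_1$ and $A_2$ have no common eigenvector, and the vectors $A_0Y$, $A_1Y$, $A_2Y$ are not all parallel unless $Y=0$. By compactness there is $\mu>0$ with
\begin{equation}\label{Strict}
\sum_{i=0}^2|A_iY|\geq\Big|\sum_{i=0}^2A_iY\Big|+\mu|Y|,\qquad Y\in\reals^2 .
\end{equation}

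The construction uses a large integer $J=3m$ and a small number $\lambda$, which is chosen after $J$. We put $L=\log(1/\lambda)$ and $\rho=1/(4J+4)$. In this section $C$ and $c$ depend only on $\tau$, while $C_J$ may also depend on $J$.

Let $s_n=-1+n/(J+1)$ for $n=1,\dots,2J+1$. The {\em children} of $[-1,1]$ are the $J$ intervals $[s_{2j}-\lambda,s_{2j}+\lambda]$. We give each child a type $i(j)\in\{0,1,2\}$, with $m$ children of each type. The {\em spare intervals} of $[-1,1]$ are the $J+1$ intervals of radius $e^{-L^2}$ centered at the points $s_n$ with $n$ odd. Repeating this pattern in each child, we obtain a tree of intervals which we call {\em blocks}. A block $b$ of generation $k$ has center $z_b$ and radius $\ell_b=\lambda^k$, and we denote the block $[-1,1]$ by $o$. Let ${\cal C}$ be the limiting Cantor set and let ${\cal S}$ be the union of the spare intervals of all blocks. We regard all of these as subsets of the $x_1$-axis.

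Let $\theta(s)=\min(1,(2-|s|)^+)$ and define
\[
\phi_o(s)=\sum_{j=1}^J\psi_{i(j)}(s-s_{2j})\Big[\theta\Big(\frac{s-s_{2j}}\rho\Big)-\theta\Big(\frac{s-s_{2j}}\lambda\Big)\Big],\qquad
\phi(s)=\sum_b\ell_b\,\phi_o\Big(\frac{s-z_b}{\ell_b}\Big).
\]
The function $\phi_o$ vanishes on the children of $o$, outside $o$, and within distance $2\rho$ of the centers of the spare intervals. The terms of the second sum are therefore nonzero on disjoint sets. So $\phi$ has Lipschitz constant at most $3\tau$, and it vanishes on ${\cal C}\cup{\cal S}$ and at each $z_b$.

Take a fixed smooth, bounded, simply connected domain that agrees with the upper half-plane in $B_{10}$. Let $\Omega$ be obtained by replacing the flat piece of its boundary by the graph of $\phi$. The Lipschitz character of $\Omega$ is independent of $J$ and $\lambda$. If $j$ is a child of $b$, then in the annulus
\begin{equation}\label{Neck}
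4\ell_j<|x-z_j|<\rho\ell_b
\end{equation}
the domain coincides with the wedge $z_j+W_{i(j)}$. We call this annulus the {\em neck} of $j$.

\subsection{Growth of the forces}

Let $D\subset\partial\Omega$ be a regular set, with any constant, such that
\begin{equation}\label{Admissible}
{\cal C}\subset D\cap B_8\subset{\cal C}\cup{\cal S},\qquad\sigma(D\setminus B_8)\geq1 .
\end{equation}
In particular, $D$ meets no neck. Let $\chi_o$ be a smooth radial function with $0\leq\chi_o\leq1$, equal to one on $B_4$ and zero outside $B_8$, and put $\chi_b=\chi_o((\cdot-z_b)/\ell_b)$. The field $f=(\partial_2,-\partial_1)((1-\chi_o)x_2)$ is smooth and divergence free. It vanishes on $B_4$ and equals $e_1$ outside $B_8$.

Let $(u,P)$ be the weak solution with $f_D=f$ and $f_N=0$. The force carried by the block $b$ is
\[
F_b=-\int_\Omega T\nabla\chi_b\,dy .
\]
Since $t$ vanishes on $V_D$, we may replace $\chi_b$ here by any Lipschitz function that agrees with it on $D$. We define the force $F_S$ on a spare interval $S$ in the same way. Then $F_b$ is the sum of the forces on the children and the spare intervals of $b$.

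\begin{proposition}\label{Growth}
There are $J$, $\lambda_0$ and $c>0$, depending only on $\tau$, such that for $\lambda<\lambda_0$ we have $F_o\neq0$ and, for every block $b$,
\[
\sum_{j\ {\rm child\ of}\ b}|F_j|\geq(1+c)|F_b| .
\]
\end{proposition}

\begin{proof}
Put $\en_b=\en(B_{8\ell_b}(z_b))$, and let $U_b$ be the mean of $u$ over the part of $\Omega$ where $4\ell_b<|x-z_b|<8\ell_b$. The estimates below are invariant under dilation, so we take $\ell_b=1$. We assume throughout that $L$ is large in terms of $J$.

For a child $j$ of $b$, let $U_j'$ be the mean of $u$ over the part of $\Omega$ where $\rho/2<|x-z_j|<\rho$. The Poincar\'e inequality gives $|U_j'-U_b|\leq C_J\en_b^{1/2}$. If we apply it on successive dyadic rings and use the Cauchy-Schwarz inequality, we see that the means of $u$ over two dyadic rings in a neck differ by at most $CL^{1/2}$ times the square root of the energy on and between them.

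{\em Step 1. The neck is a spring.} We claim that
\begin{equation}\label{Spring}
|LF_j-4A_{i(j)}(U_b-U_j)|\leq C_J\en_b^{1/2}.
\end{equation}
Let $w=\Gamma(x-z_j)a$ with $|a|=1$, and let $T_w$ be its stress. Let $\chi$ be a radial cutoff function about $z_j$ that rises from 0 to 1 between the radii $4\lambda$ and $8\lambda$, and falls to 0 between $\rho/2$ and $\rho$. Both $u$ and $w$ have zero traction on the sides of the neck, so
\[
\int_\Omega T:\nabla(\chi w)\,dy=0=\int_\Omega T_w:\nabla(\chi u)\,dy .
\]
Both fields are divergence free, so $T:\nabla w=T_w:\nabla u$. Hence
\[
\int_\Omega w\cdot T\nabla\chi\,dy=\int_\Omega u\cdot T_w\nabla\chi\,dy .
\]
On the inner ring $w=La/(4\pi)+O(1)$, and on the outer ring $|w|\leq C_J$. The left side is therefore $La\cdot F_j/(4\pi)+O(C_J\en_b^{1/2})$. By (\ref{Stokeslet}), the integral of $T_w\nabla\chi$ is $-A_{i(j)}a/\pi$ over the inner ring and $A_{i(j)}a/\pi$ over the outer ring. The right side is therefore $a\cdot A_{i(j)}(U_j'-U_j)/\pi+O(\en_b^{1/2})$. This proves (\ref{Spring}).

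For a spare interval $S$ of $b$, we compute $F_S$ with a cutoff function that is logarithmic between the radii $e^{-L^2}$ and $\rho$. Its gradient has $L^2$ norm at most $C/L$, and so
\begin{equation}\label{Spare}
|F_S|\leq CL^{-1}\en_b^{1/2}.
\end{equation}

{\em Step 2. A block is much stiffer than a neck.} We claim that
\begin{equation}\label{Stiff}
|U_b|\leq C(L/J)^{1/2}\en_b^{1/2}\qquad\mbox{for all }b.
\end{equation}
Let $\kappa$ be the least constant such that $|U_b|\leq\kappa\en_b^{1/2}$ for all $b$. It is finite by the Poincar\'e inequality, because $D$ is regular, every block meets $D$, and $u=0$ on $D\cap B_8$. The disks $B_\rho(z_j)$ about the children of $b$ are disjoint, so one of them has energy at most $\en_b/J$. For this child,
\[
|U_b|\leq|U_b-U_j'|+|U_j'-U_j|+|U_j|\leq\big(C_J+(CL^{1/2}+\kappa)J^{-1/2}\big)\en_b^{1/2}.
\]
Thus $\kappa\leq C_J+(CL^{1/2}+\kappa)J^{-1/2}$, which gives (\ref{Stiff}).

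{\em Step 3. The energy of a child is controlled by its force.} We claim that
\begin{equation}\label{Child}
\en_j\leq CL|F_j|^2+CL^{-1}\en_b .
\end{equation}
The neck contains at least $cL$ disjoint rings $r<|x-z_j|<2r$ with $r\geq8\lambda$, so one of them has energy $e\leq C\en_b/L$. Let $U$ be the mean of $u$ on this ring, and let $\en'=\en(B_{2r}(z_j))\geq\en_j$. Let $\chi$ be a cutoff function that falls from 1 to 0 across the ring. Since $\chi u\in V_D$,
\[
2\int_\Omega\chi|\epsilon(u)|^2\,dy=-\int_\Omega u\cdot T\nabla\chi\,dy\leq|U||F_j|+Ce .
\]
By (\ref{Stiff}) for the block $j$, we have $|U|\leq|U-U_j|+|U_j|\leq C(L\en')^{1/2}$. Now (\ref{Ring}) gives $\en'\leq C(L\en')^{1/2}|F_j|+Ce$, and (\ref{Child}) follows.

{\em Step 4. The induction.} We show that, for a suitable $C_0$ depending only on $\tau$, every block satisfies
\begin{equation}\label{Cone}
F_b\neq0,\qquad\en_b\leq C_0L|F_b|^2 .
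\end{equation}
We start with $b=o$. Since $u=(1-\chi_o)e_1$ on $D$, we have
\[
2\int_\Omega|\epsilon(u)|^2\,dy=\langle t,(1-\chi_o)e_1\rangle=e_1\cdot F_o .
\]
The function $u-e_1$ vanishes on a set of length at least one, and $N$ contains an arc of length one. So (\ref{Korn}) and the pressure estimate of section \ref{Weak} give $\en(\Omega)\leq C|F_o|$. On the other hand, by the Poincar\'e inequality and (\ref{Stiff}),
\[
1\leq|e_1-U_o|+|U_o|\leq C(L\en(\Omega))^{1/2}.
\]
Therefore $0<\en(\Omega)\leq CL\en(\Omega)^2\leq CL|F_o|^2$. We fix $C_0$ larger than this last constant and larger than twice the constant in (\ref{Child}).

Suppose that (\ref{Cone}) holds for $b$, and put $Y=4U_b/L$. By (\ref{Stiff}) and (\ref{Child}), each child satisfies $|U_j|\leq CJ^{-1/2}L|F_j|+C\en_b^{1/2}$. Inserting this and (\ref{Cone}) into (\ref{Spring}) and (\ref{Spare}), we get
\begin{equation}\label{Near}
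|F_j-A_{i(j)}Y|\leq CJ^{-1/2}|F_j|+C_JL^{-1/2}|F_b|,\qquad\sum_S|F_S|\leq C_JL^{-1/2}|F_b| .
\end{equation}
For large $J$ this implies $|F_j|\leq C|Y|+C_JL^{-1/2}|F_b|$. Adding the forces on all children and spare intervals, we find that $|F_b|\leq CJ|Y|$ when $L$ is large. In particular $Y\neq0$.

Let $\beta>0$ be less than $\mu/14$ and less than half of every eigenvalue of the three matrices $A_i$. If we choose first $J$ and then $L$ large enough, (\ref{Near}) gives
\[
|F_j-A_{i(j)}Y|\leq\beta|Y|,\qquad\sum_S|F_S|\leq\beta|Y| .
\]
It follows that $|F_j|\geq\beta|Y|\geq c|F_b|/J$. By (\ref{Child}), for large $L$,
\[
\en_j\leq\tfrac12C_0L|F_j|^2+C_J|F_j|^2\leq C_0L|F_j|^2 ,
\]
which is (\ref{Cone}) for the child. None of these choices depends on $b$ or on $D$.

Finally, there are $m$ children of each type, so
\[
|F_b|\leq m\Big|\sum_iA_iY\Big|+4m\beta|Y|,\qquad\sum_j|F_j|\geq m\sum_i|A_iY|-3m\beta|Y| .
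\]
By (\ref{Strict}), $\sum_j|F_j|\geq|F_b|+\frac12m\mu|Y|\geq(1+c)|F_b|$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{Fail}]
We first construct $\Phi$ so that $D=\Phi(D_0)$ satisfies (\ref{Admissible}). We use arc length as a coordinate on $\partial\Omega_0$, and let $\Lambda_0$ be the uniformly perfect subset of the interface. For each $n$ there is $c_n\in(0,1)$ such that, if $x\in\Lambda_0$ and $r$ is small, then $(x-r/2,x+r/2)$ contains $n$ points of $\Lambda_0$ at mutual distances at least $c_nr$. Take $n=3$ and apply the corkscrew condition at the two outer points. We obtain a constant $\kappa>0$ and an interval $I(x,r)\subset(x-r,x+r)$ that contains a point $y\in\Lambda_0$, and whose endpoints are the midpoints of intervals of length $2\kappa r$ in $N_0$.

Let $J$ be given by Proposition \ref{Growth}, and let $\lambda<\min(\lambda_0,c_J\kappa/8)$. Choose $J$ points $x_j\in\Lambda_0$ within $\kappa r/2$ of $y$, at mutual distances at least $c_J\kappa r$. We call the intervals $I(x_j,\lambda r)$ the children of $I(x,r)$. The rest of $I(x,r)$ consists of $J+1$ intervals, which we call links. Each link has length between $c_J\kappa r/2$ and $2r$, and it begins and ends with a segment of length $\kappa\lambda r$ in $N_0$. Starting from one small interval $I_o$ and repeating, we get a tree of intervals $I_b$ with the same order structure as the tree of blocks.

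Each link of a block, defined in the same way, contains one spare interval. We map each link of $I_b$ onto the corresponding link of $b$ by an increasing map with three linear pieces, which sends the part between the two end segments onto the spare interval. The slopes lie between two positive constants that are independent of $b$. The links fill $I_o$ and $[-1,1]$ up to null sets, so these maps extend to a bi-Lipschitz map of $I_o$ onto $[-1,1]$. The points that lie in every generation of the tree belong to $\Lambda_0$, and they are mapped onto ${\cal C}$. We lift this map to the graph of $\phi$.

Outside $I_o$, we stretch the two adjacent segments of $N_0$ over $1\leq|x_1|\leq9$. We also stretch a short arc, at least half of which lies in $D_0$, over an arc of length two, and we extend the map linearly to the remaining arcs. This defines $\Phi$. The set $D$ is regular and satisfies (\ref{Admissible}).

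Now define $h_k=-\sum\chi_bF_b/|F_b|$, where the sum is over the blocks of generation $k$. The terms have disjoint supports, so $h_k$ is smooth and $|h_k|\leq1$. By Proposition \ref{Growth},
\begin{equation}\label{Blowup}
\langle t,h_k\rangle=\sum|F_b|\geq(1+c)^k|F_o|\to\infty .
\end{equation}
Thus $t$ is not a finite measure. By Proposition \ref{Unique}, a solution of (\ref{MP}) with these data and any $p\geq1$ would be the weak solution and would have traction in $L^1$. This proves part a).

Let $v_k$ be the weak solution with Dirichlet data $h_k$ and zero traction on $N$. Both $h_k-v_k$ and $u-f$ belong to $V_D$, and $u$, $v_k$ and $f$ are divergence free. Hence
\[
\langle t,h_k\rangle=2\int_\Omega\epsilon(u):\epsilon(v_k)\,dy=2\int_\Omega\epsilon(f):\epsilon(v_k)\,dy\leq C\|v_k\|_{L^\infty(\Omega)},
\]
where the last step is an integration by parts. Part b) now follows from (\ref{Blowup}).
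\end{proof}

\begin{remark}
Theorem \ref{Fail} also holds for the Lam\'e system of isotropic elasticity with a positive definite stored energy. The pressure is omitted from $\en$, and $2|\epsilon(u)|^2$ is replaced by $T:\nabla u$. In Step 1 we use Flamant's solution for a wedge \cite{TG}. It has the stress given in (\ref{Stokeslet}), and it equals $-c\,a\log|x|$ plus a bounded function of the angle, where $c>0$ depends on the Lam\'e parameters. This changes only the factor 4 in (\ref{Spring}) and in the definition of $Y$.
\end{remark}

We end with some questions that remain. Theorems \ref{Main} and \ref{Fail} do not settle every decomposition of a Lipschitz boundary. In particular, they leave a gap between interfaces of Assouad dimension zero and interfaces that contain a uniformly perfect set. The proof of Theorem \ref{Main} b) depends on the identity (\ref{Fourier}), which is special to incompressible flow in the plane. We expect that the corresponding statement fails for the Lam\'e system in the disk and for the Stokes system in a three-dimensional ball, but we have not proved this.

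\appendix
\section{A scalar problem on the circle}

The following estimate is closely related to the theory of harmonic measure for Denjoy domains with homogeneous boundary, due to Carleson \cite{Ca}, Jones and Marshall \cite{JM}, and Zinsmeister \cite{Z}. We give a short proof of the form that we need.

\begin{proposition}\label{Scalar}
Let $E\subset\circl$ be nonempty and regular with constants $M$ and $R_0=2$. There is $p_1=p_1(M)>1$ such that the following holds for $1<p<p_1$. Suppose that $f\in H^{1/2}(\circl)$ vanishes almost everywhere on $E$, that $g\in L^p(\circl\setminus E)$, and that $\langle{\cal N}f,\phi\rangle=\int_{\circl\setminus E}g\phi\,d\sigma$ for all $\phi\in H^{1/2}(\circl)$ that vanish almost everywhere on $E$. Then ${\cal N}f\in L^p(\circl)$ and $\|{\cal N}f\|_p\leq C(M,p)\|g\|_p$.
\end{proposition}

\begin{proof}
Let $h$ be Lipschitz on $\circl$, and let $v$ minimize the Dirichlet integral in the disk among functions equal to $h$ almost everywhere on $E$. By truncation, $v$ is bounded. The reflection $v(1/\bar z)=v(z)$ extends it to a harmonic function in the complement of $E$.

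For $x\in\circl\setminus E$, put $\delta=\dist(x,E)$. We apply the mean value property on $B_{\delta/4}(x)$ and express each value of $v$ there as a Poisson integral. This gives
\[
v(x)=\int_\circl k(x,y)v(y)\,d\sigma(y),\qquad\int_\circl k(x,y)\,d\sigma(y)=1,\qquad k(x,y)\approx\frac{\delta}{\delta^2+|x-y|^2}.
\]
The operator with kernel $k$ is dominated by the maximal operator, so it is bounded on $L^q$ for $2\leq q\leq\infty$, with an absolute constant. By regularity, $\int_Ek(x,y)\,d\sigma(y)\geq c=c(M)$. The restriction of the operator to functions on $\circl\setminus E$ therefore has norm at most $1-c$ on $L^\infty$. By the Riesz-Thorin theorem, it has norm at most $1-c/2$ on $L^q$ for all $q$ greater than some $q_1(M)\geq2$. For these $q$,
\[
\|v\|_{L^q(\circl\setminus E)}\leq(1-c/2)\|v\|_{L^q(\circl\setminus E)}+C\|h\|_{L^q(E)},
\]
and hence $\|v\|_q\leq C\|h\|_q$.

Since $v$ is a minimizer and $f$ vanishes on $E$, we have $\langle{\cal N}f,v\rangle=0$. Thus if $p'>q_1$,
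\[
|\langle{\cal N}f,h\rangle|=|\langle{\cal N}f,h-v\rangle|=\Big|\int_{\circl\setminus E}g\,(h-v)\,d\sigma\Big|\leq C\|g\|_p\|h\|_{p'} ,
\]
and the result follows by duality.
\end{proof}

\end{document}
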